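\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\heading}[1]{\smallskip\par\noindent{\bf #1}}
\def\claimqed{\hfill$\diamond$}
\def\calC{{\mathcal C}}
\def\calF{{\mathcal F}}
\def\Aut{{\rm Aut}}
\def\Sym{{\rm Sym}}
\def\sym{\mathbb{S}}
\def\INT{\hbox{\rm\sffamily INT}}
\def\UINT{\hbox{\rm\sffamily UNIT\ INT}}
\def\TREE{\hbox{\rm\sffamily TREE}}
\def\CAT{\hbox{\rm\sffamily CATERPILLAR}}

\begin{document}

\title{Automorphism Groups of Interval Graphs Without PQ-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C62, 05C25, 20B25}

\begin{abstract}
We give a short proof of the theorem of Klav\'{\i}k and Zeman that interval graphs have the same
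automorphism groups as trees, and connected unit interval graphs the same as caterpillars. The
proof needs no PQ-trees, modular decomposition, overlap components or group products. Both
equalities come from one counting lemma about intervals of $\{1,\dots,n\}$. The proof is
self-contained, and it constructs the tree asked for by Hanlon.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}

An object which can be drawn on a line has little room for symmetry: one can exchange identical
independent pieces, and one can turn a piece around. For interval graphs, this intuition is known
to be exactly right. The purpose of this paper is to justify it by a direct argument.

\heading{Automorphism Groups of Graphs.}
By a theorem of Frucht~\cite{frucht}, the automorphism groups $\Aut(X)$ of finite graphs $X$
exhaust all finite groups. The situation changes when $X$ is confined to a class.

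\begin{definition}
If $\calC$ is a class of graphs, then $\Aut(\calC)$ denotes the class of all groups isomorphic to
$\Aut(X)$ for some $X \in \calC$.
\end{definition}

The model result concerns the class \TREE\ of trees. Jordan~\cite{jordan} showed that
$\Aut(\TREE)$ is generated from the trivial group by direct products and by wreath products with
symmetric groups.

\heading{Interval Graphs.}
The class \INT\ of \emph{interval graphs} consists of the intersection graphs of finite families of
closed real intervals. Allowing only intervals of length one gives the class \UINT\ of \emph{unit
interval graphs}. The class \CAT\ consists of the trees whose non-leaf vertices form a path,
possibly empty. We reprove the following result.

\begin{theorem}[Klav\'{\i}k and Zeman~{\cite[Theorem 1.3]{kz}}] \label{thm:main}
We have
\begin{enumerate}
\item[\rm (i)] $\Aut(\INT) = \Aut(\TREE)$,
\item[\rm (ii)] $\Aut(\text{\rm connected}\ \UINT) = \Aut(\CAT)$.
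\end{enumerate}
\end{theorem}

Hanlon~\cite{hanlon} asserted (i) and asked how to produce the tree from the interval graph. This
is answered in~\cite{kz}, and our proof answers it as well. The paper~\cite{kz} also contains
separate theorems on circle, permutation and comparability graphs, which are not treated here. We
obtain the hard inclusion of (i) from a more precise statement.

\begin{theorem} \label{thm:tree}
For every interval graph $X$, one can construct a labeled rooted tree $T(X)$ with the set of leaves
$V(X)$ so that the following holds. A bijection $V(X) \to V(X')$ is an isomorphism of interval
graphs $X$ and $X'$ if and only if it extends to an isomorphism $T(X) \to T(X')$.
\end{theorem}

\heading{Related Work.}
The proof of (i) in~\cite{kz} starts from the existence and uniqueness of PQ-trees~\cite{bl} and
from their refinement, MPQ-trees~\cite{km}. It splits the automorphism group as a semidirect
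product and then evaluates it node by node. A second derivation in~\cite{kz} combines Gallai's
modular decomposition~\cite{gallai} with Hsu's theorem~\cite{hsu} that a prime interval graph has
only two consecutive orderings of its maximal cliques. Part (ii) uses a further structure theorem
for unit interval graphs. A related algebraic result is due to Evdokimov, Ponomarenko and
Tinhofer~\cite{ept}: the cellular algebra of an interval graph is built by direct sums and wreath
products.

Encoding interval graphs by labeled trees, as in Theorem~\ref{thm:tree}, is an old idea. It was
done with PQ-trees in~\cite{lb,cb}, and with modular decompositions in~\cite{laubner,gghl}. Closest
to this paper is the tree of K\"obler, Kuhnert, Laubner and Verbitsky~\cite{kklv}, from which we
borrow the device of sorting children into a left, a middle and a right group. Their tree is
assembled from overlap components. It rests on the theorem of Chen and Yesha~\cite{cy} that a
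twin-free overlap-connected interval hypergraph has a unique ordering up to reversal;
see~\cite{kkv} for a proof. The idea of locating an interval by the sizes of its intersections is
used there, and goes back to Fulkerson and Gross~\cite{fg}.

\heading{Our Approach.}
The proofs of (i) in~\cite{kz} first describe all representations of the graph. We fix just one and
use the following remark. \emph{Suppose that a permutation of $\{1,\dots,n\}$ preserves
$\{1,\dots,c\}$, and sends an interval $I$ containing $c$ and $c+1$ to an interval. Then it
preserves $I$}, because the image has as many points on each side of the gap between $c$ and $c+1$
as $I$ has. The two ends of $I$ then give new values of $c$, and we repeat.

The resulting Lemma~\ref{lem:blocks} replaces all the structure theory listed above, for both parts
of Theorem~\ref{thm:main}. Its blocks play the role of the children of a Q-node, so the novelty
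lies in the argument and not in the decomposition. None of the cited results is used in the
proofs.

\heading{Outline.}
Section~\ref{sec:preliminaries} fixes the notation, and Section~\ref{sec:action} proves the
counting lemma. Section~\ref{sec:interval} derives Theorems~\ref{thm:tree} and~\ref{thm:main}. Two
brief sections on algorithms and on an open problem close the paper.

\section{Preliminaries} \label{sec:preliminaries}

Graphs are finite, simple and non-empty. We write $X[S]$ for the subgraph induced by $S$, and
$\overline X$ for the complement. A vertex is \emph{universal} if it is adjacent to all other
vertices. The \emph{leaves} of a rooted tree are its childless nodes. Isomorphisms of labeled
rooted trees preserve the root and the labels.

Let $[n] = \{1,\dots,n\}$ and $[0] = \emptyset$. To avoid confusion with real intervals, we call a
non-empty set $[a,b] = \{a,\dots,b\}$ of consecutive integers a \emph{segment}. It \emph{crosses}
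an integer $c$ if $a \le c < b$.

\heading{Ordering Maximal Cliques.}
We recall the standard ordering from~\cite{fg}. Represent a graph $X$ by real intervals. The
intervals of a maximal clique $C$ have a common point $x_C$, namely the largest of their left
endpoints. By maximality, no other interval contains $x_C$, so the points $x_C$ are distinct.
Number the maximal cliques $C_1,\dots,C_n$ in the order of these points. Then
$$I_v = \{i \in [n] : v \in C_i\}$$
is a segment for every vertex $v$, and distinct vertices $u$ and $v$ are adjacent if and only if
$I_u \cap I_v \ne \emptyset$.

\section{Permutations Acting on Families of Segments} \label{sec:action}

A family $\calF$ of segments of $[n]$, where $n \ge 2$, is \emph{linked} if $[n] \notin \calF$ and
every $c \in [n-1]$ is crossed by a member of $\calF$. Let $A$ be its largest member containing
$1$, and let $Z$ be its largest member containing $n$.

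\begin{definition}
The \emph{cuts} of a linked family $\calF$ are the numbers $0$, $n$, $|A|$, $n-|Z|$, and all
numbers obtained from them by repeating the following rule:
\begin{center}
if $[a,b] \in \calF$ crosses a cut, then $a-1$ and $b$ are cuts.
\end{center}
If $0 = c_0 < \dots < c_k = n$ are the cuts, then $B_i = [c_{i-1}+1,c_i]$, for $i \in [k]$, are the
\emph{blocks} of $\calF$.
\end{definition}

We have $k \ge 2$ since $0 < |A| < n$. Applying the reflection $x \mapsto n+1-x$ to $\calF$
reflects its blocks and reverses their numbering. The rule guarantees that
\begin{equation} \label{eq:union}
\text{a member of $\calF$ which meets two blocks is a union of blocks.}
\end{equation}

\begin{lemma} \label{lem:blocks}
Let $\calF$ and $\calF'$ be linked families on $[n]$ with blocks $B_1,\dots,B_k$ and
$B'_1,\dots,B'_{k'}$. Let $p$ be a permutation of $[n]$ which maps $\calF$ onto $\calF'$. Then
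$k = k'$, and either $p(B_i) = B'_i$ for all $i$, or $p(B_i) = B'_{k+1-i}$ for all $i$.
\end{lemma}

\begin{proof}
We first recognize $A$ and $Z$ without referring to the order of $[n]$.

\smallskip
\noindent\emph{Claim 1: The segments $A$ and $Z$ are exactly the inclusion-maximal members $M$ of
$\calF$ for which $\{I \cap M : I \in \calF,\ I \not\subseteq M\}$ is a chain under inclusion.}
The segment $A$ is maximal, and a segment not contained in $A$ meets it in a final part, possibly
empty. So $A$ has this property, and symmetrically $Z$ has it. Any other maximal member $M = [a,b]$
satisfies $1 < a$ and $b < n$. Take $I,J \in \calF$ crossing $a-1$ and $b$, respectively. Neither
is contained in $M$, and by maximality neither contains $M$. Hence $I \cap M$ contains $a$ but not
$b$, while $J \cap M$ contains $b$ but not $a$.\claimqed

\smallskip
It follows that $p$ maps $\{A,Z\}$ onto the corresponding pair $\{A',Z'\}$ of $\calF'$. After
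reflecting $\calF'$ and composing $p$ with the reflection if necessary, we may assume that
$p(A) = A'$ and $p(Z) = Z'$. Comparing sizes, we get $A' = A$ and $Z' = Z$.

\smallskip
\noindent\emph{Claim 2: Every cut $c$ of $\calF$ is a cut of $\calF'$, and $p([c]) = [c]$.}
This holds for $0$, $n$, $|A|$ and $n-|Z|$. Suppose that it holds for $c$, and that
$I = [a,b] \in \calF$ crosses $c$. The segment $p(I)$ has $c-a+1 \ge 1$ points in $[c]$ and
$b-c \ge 1$ points outside $[c]$, so $p(I) = I$. Thus $I$ belongs to $\calF'$ and crosses its cut
$c$, which makes $a-1$ and $b$ cuts of $\calF'$. Also, $p$ preserves $[a-1] = [c] \setminus I$ and
$[b] = [c] \cup I$.\claimqed

\smallskip
Claim 2 applies to $p^{-1}$ too, so the two families have the same cuts, and $p$ preserves each
block $[c_i] \setminus [c_{i-1}]$.
\end{proof}

\section{Automorphism Groups of Interval Graphs} \label{sec:interval}

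For part (i) of Theorem~\ref{thm:main}, we apply Lemma~\ref{lem:blocks} to vertices, viewed as
segments of maximal cliques. For part (ii), we apply it to maximal cliques, viewed as segments of
vertices.

\subsection{Types of Vertices} \label{sec:types}

Let $X$ be a connected interval graph with no universal vertex, and fix an ordering of its maximal
cliques as in Section~\ref{sec:preliminaries}. The family $\{I_v : v \in V(X)\}$ is linked: a vertex
with $I_v = [n]$ would be universal, and an uncrossed $c \in [n-1]$ would disconnect $X$. Let
$B_1,\dots,B_k$ be its blocks.

A vertex $v$ has \emph{type} $t = (i,j)$ if $I_v$ begins in $B_i$ and ends in $B_j$. We denote the
set of these vertices by $V_t$. The \emph{mirror} of $t$ is $t^* = (k+1-j,k+1-i)$. We call $t$
\emph{left}, \emph{middle} or \emph{right} if $i+j$ is less than, equal to or greater than $k+1$,
respectively. Mirroring exchanges left types with right types and fixes the middle ones. Both a
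left and a right type occur: since $A$ and $Z$ are unions of blocks different from $[n]$, they give
types $(1,j)$ with $j < k$ and $(i,k)$ with $i > 1$.

\begin{lemma} \label{lem:types}
Let $X$ and $X'$ be connected interval graphs with no universal vertices, having $k$ and $k'$
blocks. A bijection $\pi \colon V(X) \to V(X')$ is an isomorphism if and only if
\begin{enumerate}
\item[\rm (a)] $k = k'$, and $\pi$ either preserves all types or mirrors all types, and
\item[\rm (b)] $\pi$ maps $X[V_t]$ isomorphically onto $X'[\pi(V_t)]$ for every $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
An isomorphism $\pi$ satisfies (b). It matches the maximal cliques, say $\pi(C_i) = C'_{p(i)}$, and
then $p(I_v) = I'_{\pi(v)}$ for every $v$. So Lemma~\ref{lem:blocks} gives (a).

For the converse, observe that vertices $u$ and $v$ of different types $(i,j)$ and $(r,s)$ are
adjacent if and only if $[i,j] \cap [r,s] \ne \emptyset$. If $i < j$, this holds because
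$I_u = B_i \cup \dots \cup B_j$ by~\eqref{eq:union}, while $I_v$ meets exactly the blocks
$B_r,\dots,B_s$. The case $r < s$ is symmetric. Otherwise $I_u$ and $I_v$ lie in two different
blocks, and both conditions fail. The criterion is unchanged by mirroring both types. Hence (a)
takes care of pairs of different types, and (b) of the remaining pairs.
\end{proof}

\subsection{The Inductive Construction}

We define $T(X)$ for an arbitrary interval graph $X$. If $X$ has one vertex, then $T(X)$ is this
vertex, labeled ``leaf''. Otherwise exactly one of three cases applies.

\emph{Case 1: $X$ is disconnected.} The root is labeled ``union''. Its children are the roots of
the trees $T(X[S])$, where $S$ runs over the components of $X$.

\emph{Case 2: $\overline X$ is disconnected.} The root is labeled ``join''. Its children are the
roots of the trees $T(X[S])$, where $S$ runs over the components of $\overline X$.

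\emph{Case 3: Both $X$ and $\overline X$ are connected.} Then $X$ has no universal vertex, so
Section~\ref{sec:types} applies. The root is labeled $k$, and it gets two children $L$ and $R$,
both labeled ``side''. For every type $t$ which occurs, we add a node $N_t$ labeled by the set
$\{t,t^*\}$. Its parent is $L$, the root, or $R$, according to whether $t$ is left, middle or
right. Its only child is the root of $T(X[V_t])$.

In each case, $V(X)$ is split into at least two parts, so the recursion terminates. Both $L$ and
$R$ receive children, so the leaves of $T(X)$ are exactly the vertices of $X$.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
We use induction on $|V(X)|$, allowing arbitrary choices of the clique orderings. The one-vertex
case is trivial. Let $\pi \colon V(X) \to V(X')$ be a bijection. Each of the two conditions on
$\pi$ forces $X$ and $X'$ into the same case, since the case is an isomorphism invariant and can be
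read from the label of the root.

In Cases 1 and 2, $\pi$ is an isomorphism if and only if it maps the parts of $X$ isomorphically
onto the parts of $X'$. By induction, this says that $\pi$ extends to an isomorphism of the trees.

In Case 3, a tree isomorphism forces $k = k'$, and sends $(L,R)$ to $(L',R')$ or to $(R',L')$.
Because of the labels, it sends every $N_t$ to $N'_t$ in the first situation, and every $N_t$ to
$N'_{t^*}$ in the second. Conversely, each of these two assignments respects parents and labels. So
$\pi$ extends to a tree isomorphism if and only if it satisfies Lemma~\ref{lem:types}(a) and its
restriction to each $V_t$ extends to an isomorphism of the corresponding subtrees. By induction,
the latter condition is Lemma~\ref{lem:types}(b), and that lemma finishes the proof.
\end{proof}

\subsection{Direct Constructions}

It remains to remove the labels, and to go back from trees to interval graphs. For the second task
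we use the construction of~\cite{kz}: nested intervals, padded with an asymmetric graph.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $X$ be an interval graph. An automorphism of $T(X)$ is determined by its action on the leaves,
so $\Aut(X) \cong \Aut(T(X))$ by Theorem~\ref{thm:tree}. Give the root a label used nowhere else,
and number the labels by positive integers. To each node with label number $\ell$, attach three
pendant paths of lengths $1$, $2$ and $\ell+2$. In the resulting unlabeled and unrooted tree, the
old nodes are exactly the vertices of degree at least three, and their labels can be read from the
paths. So its automorphisms restrict to automorphisms of $T(X)$. Each automorphism of $T(X)$
extends uniquely, since the three lengths differ. Hence $\Aut(X) \in \Aut(\TREE)$.

Conversely, let $T$ be a tree. We root it at its center, subdividing the central edge if there is
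one; this does not change the group. Let $Y$ be the intersection graph of the real intervals
$$[0,1],\quad [1,3],\quad [2,4],\quad [3,5],\quad [5,7],\quad [7,8].$$
It is a triangle with pendant paths of lengths one and two at two of its vertices. It is connected,
has no non-trivial automorphism, has an independent set of size three, and has no induced
$K_{1,3}$.

Starting from the root, assign a real interval to each node $v$ of $T$. Inside it, place pairwise
disjoint intervals for the children of $v$ and, disjoint from them, a scaled copy $Y_v$ of $Y$. Let
$X$ be the resulting interval graph. A vertex of $X$ has three pairwise non-adjacent neighbors if
and only if it is a node of $T$. Indeed, a node $v$ has them in $Y_v$. For $y \in Y_v$, each
neighbor of $y$ outside $Y_v$ is adjacent to all other neighbors of $y$, and $Y_v$ has no induced
$K_{1,3}$.

Thus an automorphism of $X$ preserves $V(T)$ and permutes the components $Y_v$ of $X - V(T)$. The
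outside neighbors of $Y_v$ are the nodes of the path from the root to $v$. So the automorphism
permutes these paths, and therefore restricts to an automorphism of the rooted tree $T$. Each
automorphism $\sigma$ of $T$ extends to $X$ in exactly one way, by the unique isomorphisms
$Y_v \to Y_{\sigma(v)}$. Hence $\Aut(X) \cong \Aut(T)$.
\end{proof}

\subsection{Unit Interval Graphs and Caterpillars}

Let $B_1,\dots,B_k$ be disjoint sets of sizes $b_1,\dots,b_k \ge 1$. We denote by
$\Gamma(b_1,\dots,b_k)$ the group of those permutations of their union which either preserve every
$B_i$, or map every $B_i$ onto $B_{k+1-i}$. We call it a \emph{path group}. A group $G$ satisfying
\begin{equation} \label{eq:between}
\Sym(B_1) \times \dots \times \Sym(B_k) \le G \le \Gamma(b_1,\dots,b_k)
\end{equation}
is isomorphic to a path group. Indeed, the product on the left has index at most two in the group
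on the right, so $G$ is one of the two. The product is $\Gamma(1)$ if all $b_i = 1$. Otherwise it
is the path group of the non-palindromic sequence obtained by sorting the $b_i$ increasingly and
prepending $1$.

The inclusions~\eqref{eq:between} for unit interval graphs reflect the known uniqueness of their
vertex orderings~\cite{roberts,dhh}. Here they follow from Lemma~\ref{lem:blocks}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We show that both classes consist of the path groups. Complete graphs, among them the caterpillars
$K_1$ and $K_2$, have the groups $\Gamma(b) = \sym_b$.

Let $X$ be a connected unit interval graph which is not complete. Number its vertices $1,\dots,n$
in the order of their left endpoints. The intervals containing a given point are then consecutive,
so the maximal cliques are segments. By connectivity, $c$ is adjacent to $c+1$ for all $c < n$.
Thus the maximal cliques form a linked family, with blocks $B_1,\dots,B_k$, and
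Lemma~\ref{lem:blocks} gives the right inclusion of~\eqref{eq:between} for $G = \Aut(X)$.

Every block borders a cut other than $0$ and $n$. A maximal clique crossing this cut properly
contains the block, by~\eqref{eq:union}. So no maximal clique lies inside a block, and
by~\eqref{eq:union} all of them are unions of blocks. Therefore the vertices of a block can be
permuted freely, which is the left inclusion.

Let $X$ be a caterpillar with at least three vertices. Its non-leaves form a path $s_1,\dots,s_k$,
which every automorphism fixes or reverses. Let $B_i$ be the set of leaves adjacent to $s_i$, or
$\{s_i\}$ if there are none. Then $\Aut(X)$ acts faithfully on the union of the sets $B_i$, and it
satisfies~\eqref{eq:between}.

Finally, we realize $\Gamma(b_1,\dots,b_k)$ in both classes. For $k = 1$, take $K_{b_1}$ and the
star $K_{1,b_1}$, replacing the star by $K_1$ if $b_1 = 1$. Let $k \ge 2$. For the caterpillar,
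attach $b_i$ leaves to the $i$-th vertex of a path with $k$ vertices. For the unit interval graph,
put $b_0 = b_{k+1} = 1$ and take $b_i$ copies of the real interval $[i,i+1]$ for $0 \le i \le k+1$.
Two vertices have the same closed neighborhood exactly when they are copies of one interval, and
these classes form a path. So the automorphism group is
$\Gamma(1,b_1,\dots,b_k,1) \cong \Gamma(b_1,\dots,b_k)$.
\end{proof}

\section{Algorithms} \label{sec:algorithms}

The construction of $T(X)$ needs no knowledge of $\Aut(X)$ and makes no isomorphism tests. It has
fewer than $2|V(X)|$ recursive calls, each of which computes only components, maximal cliques and
cuts. Given an interval representation, it therefore produces Hanlon's tree in polynomial time. We
do not match the linear running time achieved with PQ-trees~\cite{cb,kz}.

\section{Open Problems} \label{sec:conclusions}

The descriptions in~\cite{kz} for permutation and circle graphs depend on the uniqueness of
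representations of prime graphs in the modular and split decompositions.

\begin{problem}
Can a counting argument in a single representation replace these uniqueness theorems?
\end{problem}

\end{document}
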